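\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathcal{C}_0}
\newcommand{\str}{\lhd}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\RU}{\operatorname{RU}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{Green points and sums of varieties}
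\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Caycedo's theorem on green points in the multiplicative group and in elliptic curves: with arbitrary divisible green torsion, the rich structures are the $\omega$-saturated models of an explicit complete theory, which is near model complete and $\omega$-stable of Morley rank $\omega\cdot2$, the green subgroup having rank $\omega$. The proof uses neither the Weak CIT nor Ax's theorem. It rests instead on the elementary fact that a variety $W$ is rotund exactly when $W+W$ is Zariski dense. The only deep result quoted is the Mordell--Lang theorem. The same proof covers emerald points.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main results of Caycedo's article \cite{Cay}. They concern the multiplicative group or an elliptic curve $E$ in characteristic zero, expanded by a generic $\End(E)$-submodule $G$ whose elements are called \emph{green}. We show that the rich structures for Hrushovski's predimension construction are the $\omega$-saturated models of a complete theory $T$ with geometric axioms (Theorem~\ref{complete}). The theory is superstable and near model complete, and $G$ and $E$ have U-ranks $\omega$ and $\omega\cdot 2$. When $G$ is divisible, with any torsion, $T$ is $\omega$-stable and these are also the Morley ranks (Theorems~\ref{stable}, \ref{nmc} and~\ref{ranks}). When $G$ is a $\Z$-group we obtain the theorem on \emph{emerald points} (Theorem~\ref{emerald}).

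Green points were introduced by Poizat \cite{Poi}, whose fields were later collapsed to bad fields in \cite{BHMW}. Poizat treated torsion-free subgroups of the multiplicative group using the Weak CIT, a finiteness theorem on atypical intersections that is deduced from Ax's theorem \cite{Poi,Zil02,Kir}. To allow torsion he needed a conjecture. Caycedo removed this assumption, and included elliptic curves, by combining the Weak CIT with the Mordell--Lang theorem. The most streamlined version of that argument known to us is the one by Caycedo and Hils for the multiplicative group \cite[Section 2]{CH}; they attribute the idea of the combination to Zilber. In \cite{Cay} the Weak CIT is also needed to define rotundity and, through a lemma of \cite{BHMW}, to obtain near model completeness and the Morley ranks. A second imported result, the Thumbtack Lemma \cite{Zil06,BGH}, gives $\omega$-stability.

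Our starting point is that the coefficient $2$ in the predimension $2\trd-\ld$ can be read as the number of summands in a sum: \emph{an irreducible $W\subset E^n$ is rotund if and only if $W+W$ is dense in $E^n$}. This makes rotundity visibly definable. It also gives the predimension inequality a direct first-order form, obtained by applying Mordell--Lang to the single variety $\overline{W+W}$. No atypical intersections occur. Finally, it yields the required case of the Thumbtack Lemma in a few lines.

The rest of the construction becomes shorter too. One approximation argument proves richness for all extensions at once, so we need neither amalgamation nor a classification of minimal extensions. One induction bounds both ranks. It bypasses two auxiliary results of \cite{Cay}, the description of forking and the equality of the two ranks on every $1$-type, and we do not reprove these. On the other hand, we use Mordell--Lang even in the torsion-free case, where Poizat does not. In general some such input is unavoidable (Remark~\ref{necessary}).

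The geometric arguments have predecessors. For abelian varieties, the criterion on $W+W$ follows from a theorem of Debarre \cite[Th\'eor\`eme 3.1]{Deb}, which extends one of Barth. Our proof is a variant of the tangent space argument given there, and needs no completeness. For tori there is a close analogue in the formula of Draisma, Rau and Yuen for the dimension of an amoeba \cite{DRY}. The use of a sum map in Kummer theory is Gabber's idea, developed in \cite{BGH}. Approximating generic points by points on generic sections goes back to \cite{Poi}, and the formalism of strong extensions is Hrushovski's. What we believe to be new is the replacement of the Weak CIT by the sum criterion, above all in Proposition~\ref{axioms}, and the compactness argument of Lemma~\ref{semicont}.

Section~\ref{sec:str} sets up the structures. Section~\ref{sec:theory} contains the geometry and the axiomatization. Stability, near model completeness and ranks are treated in Section~\ref{sec:mth}, and emerald points in Section~\ref{sec:eme}. Basic algebraic geometry and stability theory (for which see \cite{PoiMT,PoiSG}) are used freely.

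\section{Structures}\label{sec:str}

\subsection{Preliminaries}

Let $E$ be the multiplicative group or an elliptic curve over a field $k_0$ of characteristic zero, written additively. Put $R=\End(E)$ and let $Q=R\otimes\Q$ be its fraction field. Matrices have entries in $R$. A connected algebraic subgroup $H$ of $E^n$ is killed by a matrix of rank $n-\dim H$, and its torsion points are dense in it. Subvarieties are closed and may be reducible. Tangent spaces are translated to the origin, and $[m]$ is multiplication by $m$. We write $k\gen{y}$ for the algebraic closure of $k(y)$, and $K_0$ for that of $k_0$.

Fix an $R$-submodule $G_0\subset E(K_0)$ of finite rank. For a finite tuple $c$ of points of $E$, put
\[
\Gamma_c=\{x : mx\in G_0+\textstyle\sum_i Rc_i\text{ for some }m\geq1\}.
\]
This is a group of finite rank containing all torsion points. We name the elements of $\Gamma_\emptyset$ by constants; that is, we enlarge $k_0$ so that $\Gamma_\emptyset\subset E(k_0)$. All endomorphisms of $E$ are then defined over $k_0$. The language $L$ has a predicate for each subvariety of each $E^n$ defined over $k_0$, and a unary predicate $G$.

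\subsection{Coloured fields}

\begin{Def}
A \emph{coloured field} is an algebraically closed field $K\supset k_0$ with an $R$-submodule $G\subset E(K)$ such that $G\cap E(K_0)=G_0$ and $G/G_0$ is divisible. We view it as an $L$-structure on $E(K)$, and call the elements of $G$ \emph{green}.
\end{Def}

The theories of green points correspond to divisible $G_0$, in which case $G$ is divisible and has the same torsion as $G_0$.

A \emph{subfield} $k$ is always algebraically closed and contains $k_0$. It is coloured by $G(k)=G\cap E(k)$, and is \emph{finite-dimensional} if $\trd(k/k_0)$ is finite. Embeddings fix $k_0$ and preserve both $G$ and its complement. The quotient $G/G(k)$ is divisible and torsion-free, hence a $Q$-vector space.

For each $m\geq1$ we have $G/mG=G_0/mG_0$. This group is finite, because the finitely generated subgroups of $G_0$ need boundedly many generators. The images of a green $n$-tuple in the groups $(G_0/mG_0)^n$ are its \emph{residues}. They are trivial if $G_0$ is divisible.

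\subsection{The predimension and strong subfields}

For a finite green tuple $a$ and a subfield $k$, let $\ld(a/k)$ be the dimension of the span of $a$ in $G/G(k)$, and put
\[
\delta(a/k)=2\trd(a/k)-\ld(a/k).
\]
This number is determined by the locus of $a$ over $k$. It also depends only on the span of $a$, and is a submodular function of the span, since transcendence degree is submodular and linear dimension is modular. Note that $\delta\leq\trd\leq\ld$.

\begin{Def}
A subfield $k$ is \emph{strong} in $K$, written $k\str K$, if $\delta(a/k)\geq0$ for all green $a$. The class $\CC$ consists of the coloured fields with $K_0\str K$. A green tuple $b$ is \emph{$N$-strong over $k$} if $\delta(ab/k)\geq\delta(b/k)$ for all $a\in G^N$, and \emph{strong over $k$} if this holds for all $N$.
\end{Def}

\begin{Lemm}\label{basic}
Let $k\subset l$ be subfields of $K$, and let $a,b$ be green tuples.
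\begin{enumerate}
\item If $a_1$ spans the intersection of $G(l)/G(k)$ with the span of $a$, then $\delta(a/k)\geq\delta(a_1/k)+\delta(a/l)$.
\item If $k\str l$, then $\delta(a/k)\geq\delta(a/l)$. In particular $\str$ is transitive.
\item The tuple $b$ is strong over $k$ if and only if $k\gen b\str K$ and $b$ spans $G(k\gen b)/G(k)$.
\item If $k\str K$, every finite tuple $y$ lies in some $k'\str K$ of finite transcendence degree over $k$, and $G(k')/G(k)$ has finite dimension.
\end{enumerate}
\end{Lemm}

\begin{proof}
In (1), $\ld$ is additive, and $\trd(a/k)\geq\trd(a_1/k)+\trd(a/l)$ because $a_1$ lies in both $k\gen a$ and $l$. Part (2) follows. For (3), if $b$ is strong, then testing on $a\in G(k\gen b)$ shows that $b$ spans. If $b$ spans, then $\delta(ab/k)-\delta(b/k)=\delta(a/k\gen b)$. For (4), we have $\delta(a/k\gen y)\geq-2\trd(y/k)$ for all green $a$. A tuple $a$ minimising the left side is strong over $k\gen y$, so $k'=k\gen{y,a}$ is strong. Finally, $\dim G(k')/G(k)\leq2\trd(k'/k)$.
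\end{proof}

By (2) and (4), a strong subfield of a member of $\CC$ is a directed union of finite-dimensional strong subfields. Conversely, a directed union of strong subfields is strong, since any locus over the union is defined over one of them.

\subsection{Rich structures}

\begin{Def}
A member $K$ of $\CC$ is \emph{rich} if, whenever $k\str K$ and $k\str l$ with $k$ and $l$ finite-dimensional, there is an embedding of $l$ into $K$ over $k$ with strong image.
\end{Def}

\begin{Lemm}\label{bnf}
Any two rich structures are back-and-forth equivalent, and every isomorphism between strong subfields of them is elementary.
\end{Lemm}

\begin{proof}
By richness and Lemma~\ref{basic}(4), the isomorphisms between finite-dimensional strong subfields form a back-and-forth system. It contains an isomorphism between the copies of $K_0$. Any isomorphism between strong subfields is a directed union of members of this system.
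\end{proof}

\section{Theories}\label{sec:theory}

\subsection{Rotund varieties}

An irreducible subvariety $W\subset E^n$ is \emph{rotund} if $\dim PW\geq m/2$ for every $m\times n$ matrix $P$ of rank $m$. A generic point of such a variety satisfies no nontrivial $R$-linear relation over the field of definition. If $k\str K$, the locus over $k$ of a green tuple independent in $G/G(k)$ is rotund.

\begin{Prop}\label{sum}
An irreducible subvariety $W\subset E^n$ is rotund if and only if $W+W$ is Zariski dense in $E^n$.
\end{Prop}

\begin{proof}
If $W+W$ is dense and $P$ is an $m\times n$ matrix of rank $m$, then $PW+PW$ is dense in $E^m$. So $2\dim PW\geq m$.

Conversely, let $W$ be rotund and defined over an algebraically closed field $k$. Take independent generic points $a,b$ of $W$, put $s=a+b$, and let $F$ be the locus of $a$ over $k\gen s$. The subgroup $H$ generated by $F-F$ is closed and connected, and for some $r$ it is the image of $F^{2r}$ under $(x_i,y_i)_i\mapsto\sum_i(x_i-y_i)$ \cite[Proposition 2.2]{Bor}. In characteristic zero the differential of this map is surjective at a general point. Hence $\Lie H$ is spanned by the spaces $T_xF$ with $x\in F$.

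Choose a matrix $P$ with $n-\dim H$ independent rows that kills $H$. It is constant on $F$, so $Pa$ and $Pb=Ps-Pa$ lie in $k\gen s$. Put $l=k\gen{Pa,Pb}$ and let $V_1,V_2$ be the loci of $a,b$ over $l$. As $a$ and $b$ remain independent over $l$, the point $s$ is generic over $l$ on $Z=\overline{V_1+V_2}$. In particular it is a smooth point of $Z$.

We have $F\subset V_1$ and $s-F\subset V_2$. So for every $x\in F$ the translate $F+(s-x)$ lies in $Z$, which gives $T_xF\subset T_sZ$. Thus $\dim H\leq\dim T_sZ=\trd(s/l)$, and
\[
\trd(s/k)=\trd(l/k)+\trd(s/l)\geq2\dim PW+\dim H\geq n.\qedhere
\]
\end{proof}

Irreducibility and dimension are definable in families, so the same now holds for rotundity. Products of rotund varieties are clearly rotund.

\begin{Lemm}\label{cut}
Let $W\subset E^n$ be irreducible over an algebraically closed field $k$, and let $e\leq\dim W$. Over any algebraically closed field of infinite transcendence degree over $k$, there is an irreducible $V\subset W$ of dimension $e$ such that $\dim PV=\min(e,\dim PW)$ for all matrices $P$.
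\end{Lemm}

\begin{proof}
Let $p$ be generic on $W$ over $k$. Then $\dim P(T_pW)=\dim PW$ for all $P$. Let $S$ be an $e$-dimensional subspace of $T_pW$, generic over $k(p)$, so that $\dim PS=\min(e,\dim PW)$. Choose $\dim W-e$ functions on $W$ near $p$ that vanish at $p$ and whose differentials cut out $S$. Their zero set is smooth at $p$; let $V$ be the closure of its component through $p$. Then $T_pV=S$, so $\dim PV\geq\dim PS$. The opposite inequality is trivial.
\end{proof}

Following \cite{Hil}, call $W$ \emph{Kummer generic} if $[m]^{-1}W$ is irreducible for every $m\geq1$. This property is invariant under translation. The next lemma is a case of \cite[Theorem 1.1]{BGH}.

\begin{Lemm}\label{kummer}
If $W\subset E^n$ is rotund, then for some $m$ all components of $[m]^{-1}W$ are Kummer generic.
\end{Lemm}

\begin{proof}
It suffices to bound the number of components of $[m]^{-1}W$ independently of $m$, and then to take an $m$ for which this number is largest.

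Let $k,a,b,s$ be as in Proposition~\ref{sum}, so that $s$ is generic in $E^n$. The relative algebraic closure $F$ of $k(s)$ in $k(a,b)$ has finite degree $D$ over $k(s)$. The group $E^n[m]$ of $m$-torsion points permutes the components of $[m]^{-1}W$ transitively; let $\Delta$ be their common stabiliser. Choose $a',b'$ with $ma'=a$ and $mb'=b$. Every conjugate of $a'$ over $k(a,b)$ is generic on the same component as $a'$, so it lies in $a'+\Delta$. The same holds for $b'$. Therefore $s'=a'+b'$ has degree at most $|\Delta|$ over $k(a,b)$, and hence over $F$. Its degree over $k(s)$ is $|E^n[m]|$. So the number of components, which is the index of $\Delta$, is at most $D$.
\end{proof}

\subsection{Axiomatizing $\CC$}

\begin{Fact}[Mordell--Lang; see \cite{Lau,McQ}]\label{ML}
Let $K$ be algebraically closed of characteristic zero, $\Gamma\subset E(K)$ a subgroup of finite rank, and $Z\subset E^m$ a subvariety. The Zariski closure of $Z\cap\Gamma^m$ is a finite union of cosets $\gamma+H$, with $\gamma\in\Gamma^m$ and $H$ a connected algebraic subgroup.
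\end{Fact}

Given a finite tuple $c$ and a subvariety $W\subset E^m$ defined over $k_0(c)$, put
\[
W^\sharp=[2]^{-1}\Bigl(\text{Zariski closure of }\ \overline{W+W}\cap\Gamma_c^m\Bigr).
\]
The construction of $W^\sharp$ from $W$ and $c$ commutes with field isomorphisms over $k_0$. In particular $W^\sharp$ is defined over $k_0(c)$. We write $\ld(a/\Gamma_c)$ for linear dimension in the $Q$-vector space $E(K)/\Gamma_c$.

\begin{Prop}\label{axioms}
Let $K\supset k_0$ be algebraically closed, $G$ any $R$-submodule of $E(K)$, and $c$ a finite tuple in $E(K)$. For each $N$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $2\trd(a/k_0(c))\geq\ld(a/\Gamma_c)$ for all $a\in G^N$.
\item $W\cap G^m\subset W^\sharp$ for all $m\leq N$ and all $W\subset E^m$ defined over $k_0(c)$ with $2\dim W<m$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose (b) holds and (a) fails. Passing to a subtuple, we get $a\in G^m$, independent modulo $\Gamma_c$, whose locus $W$ over $k_0(c)$ has $2\dim W<m$. Then $\overline{W+W}\neq E^m$. By (b) and Fact~\ref{ML}, $2a\in\gamma+H$ with $\gamma\in\Gamma_c^m$ and $H$ a proper connected subgroup. A nonzero row killing $H$ gives a dependence of $a$ modulo $\Gamma_c$, a contradiction.

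Now assume (a), and let $a\in W\cap G^m$. Choose a subtuple $b\in G^r$ of $a$ that is a basis of its span modulo $\Gamma_c$. Then
\[
ja=Pb+\gamma
\]
for some integer $j\geq1$, matrix $P$ and $\gamma\in\Gamma_c^m$. Let $V\subset W$ and $U$ be the loci of $a$ and $b$ over $k_0\gen c$. By (a), $U$ is rotund, so $U+U$ is dense in $E^r$. Hence $[j]\overline{V+V}=2\gamma+H$, where $H=PE^r$. Being irreducible of dimension $\dim H$, the variety $\overline{V+V}$ is a component of $[j]^{-1}(2\gamma+H)$. So it equals $\gamma'+H$ for some $\gamma'\in\Gamma_c^m$. Since torsion points are dense in $H$, the points of $\Gamma_c^m$ are dense in this coset. The coset contains $2a$ and lies in $\overline{W+W}$, so $a\in W^\sharp$.
\end{proof}

Condition (b) is a set of universal formulas about $c$, and this set depends only on $N$ and on the field type of $c$ over $k_0$.

\begin{Cor}\label{typedef}
\begin{enumerate}
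\item The class $\CC$ is elementary.
\item Let $k$ be a finite-dimensional subfield of $K\in\CC$, and $W$ an irreducible variety over $k$. There are partial types $\Phi_N(x)$, all over one finite subset of $E(k)$, such that in every elementary extension of $K$ the type $\Phi_N$ defines the green generic points of $W$ over $k$ that are $N$-strong over $k$.
\item If $k\str K\prec K'$ with $K\in\CC$, then $k\str K'$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) The axioms say that $K$ is algebraically closed, that $G$ is a submodule with $G\cap\Gamma_\emptyset=G_0$, that $G$ is covered by the cosets $\gamma+mG$ for $\gamma$ in a fixed set of representatives of $G_0/mG_0$, and that (b) holds for the empty tuple and all $N$. Note that (a) for $N=1$ then gives $G\cap E(K_0)=G_0$.

(2) Choose $c$ so that $k=k_0\gen c$, $G(k)\subset\Gamma_c$, and $W$ is defined over $k_0(c)$. The generic points $b$ of $W$ are the realisations of one field type over $k_0(c)$. For green $a,b$ we have $\ld(a/\Gamma_{cb})=\ld(ab/k)-\ld(b/k)$. So $b$ is $N$-strong over $k$ exactly when (a) holds for the tuple $cb$.

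(3) For finite-dimensional $k$, apply (2) to the empty tuple of variables. In general take a directed union.
\end{proof}

\begin{Rem}\label{necessary}
Part (1) itself implies a case of Mordell--Lang. Let $W\subset E^3$ be an irreducible curve over $K_0$ lying in no coset of a proper algebraic subgroup. If $W\cap G_0^3$ were infinite, an ultrapower of $(K_0,G_0)$ would contain a green triple with $\delta=-1$.
\end{Rem}

\subsection{Green extensions}

\begin{Lemm}\label{extend}
Let $l\in\CC$ and let $b$ be a generic point of a rotund variety over $l$. Then $l\gen b$ can be coloured so that $l\str l\gen b$ and $b$ is a basis of $G(l\gen b)/G(l)$.
\end{Lemm}

\begin{proof}
Choose tuples $b_1=b,b_2,\dots$ with $(j+1)b_{j+1}=b_j$. Declare green the module generated by $G(l)$ and all their coordinates. As $b$ is linearly independent over $E(l)$, no new point of $E(l)$ becomes green. Every green tuple has the same span over $G(l)$ as some $Pb$, and $\delta(Pb/l)\geq0$ by rotundity.
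\end{proof}

Let $k\str l$. A \emph{good basis} of $l$ over $k$ is a finite basis $b$ of $G(l)/G(k)$ such that $l=k\gen b$ and the locus of $b$ over $k$ is Kummer generic.

\begin{Lemm}\label{good}
Let $k\str l$, with $l$ generated over $k$, as an algebraically closed field, by finitely many green points.
\begin{enumerate}
\item There is a good basis $b$ of $l$ over $k$.
\item Let $K$ be a coloured field extending $k$. Let $b'$ be a green tuple of $K$, strong over $k$, with the same locus over $k$ and the same residues as a good basis $b$. Then $b\mapsto b'$ extends to an embedding of $l$ into $K$ over $k$ with strong image.
\end{enumerate}
\end{Lemm}

\begin{proof}
(1) Take any basis $a$ of $G(l)/G(k)$. Its locus $U$ is rotund; let $m$ be given for $U$ by Lemma~\ref{kummer}. Write $a=mb+\gamma$ with $b$ in $G(l)$ and $\gamma$ in $G_0$. The locus of $b$ is a translate of a component of $[m]^{-1}U$.

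(2) Let $W$ be the locus of $b$. For each $m$ write $b=mb_m+\gamma_m$ and $b'=mb'_m+\gamma_m$, with $b_m,b'_m$ green and $\gamma_m$ in $G_0$. Both $b_m$ and $b'_m$ are generic on the irreducible variety $[m]^{-1}(W-\gamma_m)$. So some field isomorphism $l\to k\gen{b'}$ over $k$ takes $b_m$ to $b_m'$. It takes $b$ to $b'$, and it maps into $G$ the module
\[
G_m=G(k)+Rb_m=\{g\in G(l):mg\in G(k)+Rb\}.
\]
The field isomorphisms over $k$ with $b\mapsto b'$ form a profinite space, and the $G_m$ are directed with union $G(l)$. By compactness one such isomorphism $f$ maps $G(l)$ into $G$. Now $f(G(l))/G(k)$ is a subspace containing $b'$. By Lemma~\ref{basic}(3), it is all of $G(k\gen{b'})/G(k)$, and $k\gen{b'}\str K$.
\end{proof}

To deal with points that are not green, fix an irreducible curve $C\subset E^2$ over $K_0$ that is not a coset. For $y\in E$ put $C_y=C+(y,0)$. This curve is rotund. Both projections of $C$ have finite fibres, so
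\begin{equation}\label{code}
(u,v)\in C_y\ \Longrightarrow\ y\in E(K_0\gen{u,v}).
\end{equation}

\subsection{The theory of the rich structures}

As in \cite{Cay}, a member of $\CC$ has the \emph{EC-property} if $V\cap G^{2e}$ is Zariski dense in $V$ for every rotund $V\subset E^{2e}$ of dimension $e$. By Proposition~\ref{sum} and Corollary~\ref{typedef}(1), these structures are the models of a first-order theory $T$.

\begin{Lemm}\label{approx}
Let $K$ be an $\omega$-saturated model of $T$, and let $k\str K$ be finite-dimensional. For every $N$, every rotund $W\subset E^n$ over $k$ has a green generic point over $k$ in $K$ that is $N$-strong over $k$.
\end{Lemm}

\begin{proof}
Put $e=n+N$. Lemma~\ref{cut}, applied to the rotund variety $W\times E^{2e-n}$, gives a subvariety $V$ of dimension $e$ defined over $K$. It is again rotund. Choose a finite-dimensional $k'\str K$ containing $k$ over which $V$ is defined. By the EC-property and saturation, $V$ has a green generic point $(b,t)$ over $k'$, with $b\in W$. For every matrix $P$ of rank $r\leq N$, the choice of $V$ gives
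\begin{equation}\label{dims}
\trd(b,Pt/k')=\min(e,\dim W+r)=\dim W+r.
\end{equation}
In particular $b$ is generic on $W$. Since $\delta(b,t/k')=0$, the tuple $(b,t)$ is strong over $k'$. So $l=k'\gen{b,t}$ is strong in $K$, and $(b,t)$ is a basis of $G(l)/G(k')$.

Let $a\in G^N$. The span of $ab$ meets $G(l)/G(k')$ in a subspace containing $b$, of dimension at most $n+N$. That subspace is spanned by $(b,Pt)$ for some $P$ of rank $r\leq N$. By Lemma~\ref{basic}(2), Lemma~\ref{basic}(1) and \eqref{dims},
\[
\delta(ab/k)\geq\delta(ab/k')\geq\delta(b,Pt/k')=2(\dim W+r)-(n+r)\geq\delta(b/k).\qedhere
\]
\end{proof}

\begin{Thm}\label{complete}
The theory $T$ is consistent and complete. Its $\omega$-saturated models are exactly the rich structures.
\end{Thm}

\begin{proof}
Start from $(K_0,G_0)$ and apply Lemma~\ref{extend} along a chain, so that every rotund variety defined at some stage acquires green generic points at arbitrarily late stages. The union is a model of $T$.

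Let $K$ be an $\omega$-saturated model, and let $k\str K$ and $k\str l$ be finite-dimensional. To embed $l$ strongly we may replace it by a strong extension. Choose points $y_i$ that generate $l$, and adjoin a green generic point of $\prod_iC_{y_i}$ by Lemma~\ref{extend}. By \eqref{code} and Lemma~\ref{good}(1), we may thus assume that $l$ has a good basis $b$ over $k$, with locus $W$.

By Lemma~\ref{good}(2), we need a green generic point of $W$ in $K$ that is strong over $k$ and has the residues of $b$. By Corollary~\ref{typedef}(2) these conditions form a partial type over a finite set. So it is enough to obtain $N$-strongness and the right residue modulo $m$, for given $N$ and $m$. Write $b=ma+\gamma$ with $a$ in $G(l)$ and $\gamma$ in $G_0$. Lemma~\ref{approx} gives an $N$-strong green generic point $a'$ of the locus of $a$, and $ma'+\gamma$ is as required. Thus $K$ is rich, and Lemma~\ref{bnf} shows that $T$ is complete.

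Finally, a rich structure is back-and-forth equivalent to an $\omega$-saturated model of $T$, by Lemma~\ref{bnf}. So it is itself an $\omega$-saturated model of $T$.
\end{proof}

\begin{Rem}\label{compare}
In \cite{Cay} the role of subfields is played by finite rank submodules $X\subset E(K)$ closed under division, all containing a fixed strong one $X_0$ that is named by constants. Take $G_0=G\cap X_0$ and include $X_0$ in $E(k_0)$. A module $X$ is strong in the sense of \cite{Cay} exactly when $k_0\gen X$ is strong and has no green points outside $X$. So $\CC$ and $T$ are the class and the theory considered there. Passing to algebraic closures shows that our rich structures are rich in that sense. The converse follows as in the last paragraph of the proof above, because structures rich in that sense are also back-and-forth equivalent to each other.
\end{Rem}

\section{Model-theoretic properties}\label{sec:mth}

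We work in a monster model $\K$ of $T$. Elementary substructures are strong by Corollary~\ref{typedef}(3). For $k\str\K$ and a finite tuple $y$, put
\[
\dd(y/k)=\min\{\delta(b/k): b\text{ is green and $y$ lies in }k\gen b\}.
\]
Such tuples $b$ exist by \eqref{code} and the EC-property. One that attains the minimum is strong over $k$, and may be replaced by a good basis of $k\gen b$. For green $y$ we have $\dd(y/k)=\min_a\delta(ay/k)$, so $y$ is strong over $k$ exactly when $\dd(y/k)=\delta(y/k)$. On finite subsets of $G$ the function $\dd(\cdot/k)$ is monotone and submodular, and at most $1$ on points. It is therefore the dimension function of a pregeometry.

\subsection{Stability}

Lemmas~\ref{good}(2) and~\ref{bnf} give the following at once.

\begin{Lemm}\label{types}
Let $k\str\K$. If a green tuple is strong over $k$ and its locus over $k$ is rotund and Kummer generic, then its type over $k$ is determined by that locus and its residues.
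\end{Lemm}

\begin{Thm}\label{stable}
The theory $T$ is $\lambda$-stable for all $\lambda\geq|k_0|+2^{\aleph_0}$. If $G_0$ is divisible, it is $\lambda$-stable for all $\lambda\geq|k_0|$, and so $\omega$-stable when $k_0$ is countable.
\end{Thm}

\begin{proof}
Over a model $M$, every point is algebraic over a tuple as in Lemma~\ref{types}. There are $|M|$ possible loci, and at most $2^{\aleph_0}$ systems of residues, only one if $G_0$ is divisible. Each tuple has $|M|$ points algebraic over it and $M$.
\end{proof}

For uncountable $k_0$ and divisible $G_0$, Theorem~\ref{ranks} shows that $T$ is still totally transcendental.

\subsection{Near model completeness}

\begin{Thm}\label{nmc}
Modulo $T$, every formula is equivalent to a Boolean combination of existential formulas.
\end{Thm}

\begin{proof}
By compactness it suffices to show that tuples $y,y'$ satisfying the same existential formulas have the same type. Let $b$ attain $\dd(y/K_0)$, so that $l=K_0\gen b$ is strong. By saturation there is an embedding $f\colon l\to\K$ with $f(y)=y'$. Hence
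\[
\dd(y'/K_0)\leq\delta(f(b)/K_0)=\delta(b/K_0)=\dd(y/K_0).
\]
By symmetry equality holds. So $f(b)$ is strong over $K_0$, and $f(l)\str\K$. By Lemma~\ref{bnf}, $f$ is elementary.
\end{proof}

\subsection{Ranks}

In this subsection $M$ and $M'$ denote $\omega$-saturated elementary substructures of $\K$. We first show that $\delta$ does not increase near the generic point of a variety.

\begin{Lemm}\label{semicont}
Let $b$ be a green tuple with locus $W$ over $M$. There is a proper subvariety $W'\subset W$ over $M$ such that $\delta(b'/M)\leq\delta(b/M)$ for all green $b'\in W\setminus W'$.
\end{Lemm}

\begin{proof}
Choose a finite-dimensional $k\str M$ over which $W$ is defined, and put $r=\delta(b/M)+1$. A green tuple $x$ has $\dd(x/k)\geq r$ exactly when some subtuple of length $r$ has dimension $r$, that is, when it is generic in $E^r$ and strong over $k$. By Corollary~\ref{typedef}(2), this condition on $x$ is type-definable over $k$. It fails for every green generic point of $W$ over $k$, since such a point has $\delta=r-1$. By compactness it fails for all green points of $W\setminus W'$, for some proper subvariety $W'$ over $k$.

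Let $b'$ be such a point. Choose a finite-dimensional $l\str M$ containing $k$ over which the locus of $b'$ over $M$ is defined. Recolour $l\gen{b'}$, keeping only those green points that lie in the span of $b'$ modulo $G(l)$. This is a strong extension of $l$, so it embeds strongly in $\K$ over $l$. The image $b''$ of $b'$ is a green point of $W\setminus W'$ that is strong over $l$. Therefore
\[
\delta(b'/M)=\delta(b''/l)=\dd(b''/l)\leq\dd(b''/k)<r.\qedhere
\]
\end{proof}

For a green tuple $b$ strong over $M$, define the ordinal
\[
w(b/M)=\omega\cdot\delta(b/M)+\bigl(\trd(b/M)-\delta(b/M)\bigr).
\]

\begin{Lemm}\label{upper}
If $b$ is strong over $M$, then $\RU(b/M)\leq w(b/M)$. If $G_0$ is divisible, then also $\RM(b/M)\leq w(b/M)$.
\end{Lemm}

\begin{proof}
We use induction on $w=w(b/M)$, for all $M$ at once. Neither rank increases on passing to a tuple algebraic over a given one. So we may assume that $b$ is a good basis of $M\gen b$ over $M$. Take $W,W'$ from Lemma~\ref{semicont}, and let $\varphi(x)$ say that $x$ is a green point of $W\setminus W'$. For $M'\supset M$ and $b'$ satisfying $\varphi$,
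\[
\dd(b'/M')\leq\delta(b'/M')\leq\delta(b'/M)\leq\delta(b/M).
\]
If one of these inequalities is strict, then $b'$ is algebraic over $M'$ together with a strong tuple $a$ such that $w(a/M')<w$. Otherwise $b'$ is strong over $M'$, and $w(b'/M')<w$ unless $b'$ is generic on $W$ over $M'$. In this last case its type over $M'$ is determined by its residues, by Lemma~\ref{types}.

By induction, then, $\varphi$ belongs to at most $2^{\aleph_0}$ types over $M'$ of U-rank at least $w$. A type of U-rank greater than $w$ has unboundedly many extensions of U-rank at least $w$, so $\RU(b/M)\leq w$. If $G_0$ is divisible, $\varphi$ belongs to at most one type over $M'$ of Morley rank at least $w$, so $\RM(\varphi)\leq w$.
\end{proof}

\begin{Thm}\label{ranks}
We have $\RU(G)=\omega$ and $\RU(E)=\omega\cdot2$. If $G_0$ is divisible, then also $\RM(G)=\omega$ and $\RM(E)=\omega\cdot2$.
\end{Thm}

\begin{proof}
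Let $a\in G^r$. If $\dd(a/M)=r$, then $a$ is strong over $M$ and $w(a/M)=\omega\cdot r$. Otherwise $a$ is algebraic over $M$ and a strong tuple $b$ with $w(b/M)<\omega\cdot r$. Every point of $E$ is algebraic over a point of $G^2$, by \eqref{code}. So Lemma~\ref{upper} gives all the upper bounds. As $\RU\leq\RM$, it remains to bound the U-ranks from below.

Let $F$ be the union of the fields $K_0\gen b$, for green $b$ with $\delta(b/K_0)=0$. By submodularity the union is directed, so $F$ is an algebraically closed field. It is a proper subfield of $\K$, since Lemma~\ref{extend} for the variety $E$ and richness give a green $g$ with $\dd(g/K_0)=1$. The curve $C$ has infinitely many green points, all with $\delta=0$ over $K_0$. Their affine coordinates form an infinite definable subset $D$ of $F$. For $t\in\K\setminus F$ the map
\[
D^m\to\K,\qquad x\mapsto\textstyle\sum_ix_it^i,
\]
is injective for every $m$. So the field has infinite U-rank. By \eqref{code}, so does $G$. Hence the generic types of the group $G$, which have maximal U-rank, have U-rank $\omega$.

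Take independent generic elements $u,v$ of $G$ over $M$, so that $\RU(u,v/M)=\omega\cdot2$. Choose $y$ with $(u,v)\in C_y$. Over any $M'$ containing $y$, the green points of $C_y$ have $\delta=0$, and so have finite U-rank by Lemma~\ref{upper}. Thus $\RU(u,v/My)$ is finite. Lascar's inequality
\[
\omega\cdot2\leq\RU(u,v/My)\oplus\RU(y/M)
\]
now gives $\RU(y/M)\geq\omega\cdot2$.
\end{proof}

\section{Emerald points}\label{sec:eme}

Let $E$ be the multiplicative group, still written additively. A \emph{$\Z$-group} is a torsion-free abelian group $A$ with an element $\epsilon$ such that $A/mA$ is cyclic of order $m$, generated by $\epsilon$, for every $m$. The structures with emerald points in \cite[Section 5]{Cay} use the same predimension, but the coloured subgroup is a $\Z$-group. The language has, in addition, the constant $\epsilon$ and predicates for the subgroups $mG$.

\begin{Thm}\label{emerald}
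The theory of emerald points is complete and near model complete, and its $\omega$-saturated models are the rich structures. Over a countable base field it is $\lambda$-stable exactly when $\lambda\geq2^{\aleph_0}$. The U-rank of the universe is $\omega\cdot2$, and that of the coloured subgroup is $\omega$.
\end{Thm}

\begin{proof}
Let $G_0$ be the coloured part of the base structure, a $\Z$-group of finite rank. A subgroup $G$ with $G\cap E(K_0)=G_0$ is a $\Z$-group with the same element $\epsilon$ if and only if $G/G_0$ is divisible. So the class in question is $\CC$, and its theory is $T$. The extra predicates are $L$-definable, and are preserved by embeddings of coloured fields because $G/mG=G_0/mG_0$. Remark~\ref{compare} and Theorems~\ref{complete}, \ref{stable}, \ref{nmc} and~\ref{ranks} therefore apply.

Finally, each of the $2^{\aleph_0}$ compatible systems of residues in $\varprojlim\Z/m\Z$ is finitely satisfiable in $\Z\epsilon$. This gives $2^{\aleph_0}$ types over the empty set, so $T$ is not $\lambda$-stable for $\lambda<2^{\aleph_0}$.
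\end{proof}

\end{document}
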